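\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\providecommand{\R}{\mathbb{R}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\eps}{\varepsilon}
\providecommand{\ov}{\overline}
\providecommand{\cR}{\mathcal{R}}
\providecommand{\cB}{\mathcal{B}}
\providecommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The limiting absorption principle for periodic operators]{A short proof of the $L^p$ limiting absorption principle for periodic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mandel's limiting absorption principle for periodic elliptic operators with a curved Fermi surface. Up to bounded factors, the singular part of the resolvent is an average of Duhamel integrals, which are controlled by one dispersive estimate and Young's inequality. Equiboundedness of the Bloch eigenfunctions is not needed.
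\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:pde}
  Lu-\lambda u=f\quad\text{in }\R^d,
\end{equation}
where $L$ is a periodic elliptic operator and $\lambda$ belongs to its spectrum. A limiting absorption principle solves \eqref{eq:pde} by showing that the resolvents
$$
  \cR^\eps:=(L-\lambda-i\eps)^{-1},\qquad \eps\in\R\setminus\{0\},
$$
converge between suitable function spaces as $\eps\to0^\pm$.

For the Laplacian, uniform bounds from $L^p$ to $L^q$ are due to Kenig, Ruiz and Sogge \cite{KRS} and to Guti\'errez \cite{Gut}. Cuenin \cite{Cue} and Taira \cite{Tai} extended them to smooth Fourier multipliers with curved level sets. In the periodic case, Murata and Tsuchida \cite{MT} treated frequencies near the bottom of the spectrum, and Radosz \cite{Rad} obtained convergence in weighted $L^2$-spaces in the mean over $\lambda$. The $L^p$-$L^q$ result at a fixed frequency is Theorem~1 of Mandel \cite{Man}. His proof rests on pointwise bounds for the resolvent kernel, derived from the Plemelj formula and stationary phase expansions on a family of Fermi surfaces. The kernel is then decomposed dyadically, and the Floquet-Bloch transform of each piece is estimated by means of Dirichlet kernels. We give a proof that needs none of these steps.

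\medskip

The first assumption concerns the coefficients.
\begin{itemize}
  \item[(A1)] $L=-\diver(A\nabla\,\cdot\,)+V$, where $A\in C^1(\R^d;\R^{d\times d})$ is symmetric and uniformly positive definite, $V\in L^\infty(\R^d;\R)$, and both are $\Z^d$-periodic.
\end{itemize}
Then $L$ is selfadjoint with domain $H^2(\R^d)$ and bounded from below. Let $\Omega=(0,1)^d$ and $B=[-\pi,\pi)^d$. For $k\in B$ let $(\psi_s(\cdot,k))_{s\in\Z^d}$ be an orthonormal basis of $L^2(\Omega)$, measurable in $k$, such that
$$
  L\psi_s(\cdot,k)=\lambda_s(k)\psi_s(\cdot,k),\qquad
  \psi_s(x+n,k)=e^{ik\cdot n}\psi_s(x,k)\quad(x\in\R^d,\ n\in\Z^d).
$$
As in \cite{Man} we work in the extended-zone scheme and put
$$
  \Lambda(k+2\pi s):=\lambda_s(k),\qquad \Psi(x,k+2\pi s):=\psi_s(x,k).
$$
We use two basic facts of Floquet-Bloch theory, see \cite{Kuc} and Section~XIII.16 in \cite{RS}. First, the eigenvalues $\Lambda(k+2\pi s)$, $s\in\Z^d$, arranged in increasing order with multiplicity, tend to infinity and are continuous functions of $k\in\R^d$. Second, the Bloch transform
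$$
  \cB f(k):=(2\pi)^{-d/2}\int_{\R^d}f(y)\ov{\Psi(y,k)}\,dy\qquad(f\in C_0^\infty(\R^d))
$$
extends to a unitary operator on $L^2(\R^d)$, and $L=\cB^*\Lambda\cB$.

The second assumption concerns the Fermi surface $F_\lambda:=\{k\in\R^d:\Lambda(k)=\lambda\}$.
\begin{itemize}
  \item[(A2)] There are an open set $U\supset F_\lambda$, an integer $N>\frac{d+1}{2}$ and $\beta\in(0,1)$ such that
  \begin{itemize}
    \item[(a)] $\Lambda\in C^{N,\beta}(\ov U)$ and $\Psi\in L^\infty(\Omega;C^{N-1,\beta}(\ov U))$;
    \item[(b)] $F_\lambda$ is compact, $\nabla\Lambda\neq0$ on $F_\lambda$, and the Gaussian curvature of $F_\lambda$ vanishes nowhere.
  \end{itemize}
\end{itemize}
In \cite{Man} it is also assumed that $N\geq3$, that the curvature is positive, and that all $\psi_s(\cdot,k)$ are equibounded (assumption (A3) there). We do not need these conditions.

The exponents $p,q\in[1,\infty]$ are subject to
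\begin{equation}\label{eq:pq}
  \frac1p-\frac1q<\frac2d,\qquad
  \gamma:=\min\Big\{\frac dp-\frac1q-\frac{d+1}2,\ \frac1p-\frac dq+\frac{d-3}2\Big\}>0.
\end{equation}
The second condition says that $p<\frac{2d}{d+1}$ and that $q$ exceeds both $\frac{2p}{2d-p(d+1)}$ and $\frac{2dp}{2+p(d-3)}$, so \eqref{eq:pq} is exactly the range of \cite{Man}. It implies $p<2<q$ and, on adding the two entries of the minimum, $\gamma<\frac1d$. The values $p=1$ and $q=\infty$ occur only for $d=2$.

\begin{thm}\label{thm}
Let $d\geq2$, assume (A1) and (A2) for some $\lambda\in\sigma(L)$, and let $p,q$ satisfy \eqref{eq:pq}.
\begin{itemize}
  \item[(i)] The operators $\cR^\eps:L^p(\R^d)\to L^q(\R^d)$, $\eps\neq0$, are equibounded, and there are bounded operators $\cR^\pm:L^p(\R^d)\to L^q(\R^d)$ with
  $$
    \|\cR^\eps-\cR^\pm\|_{L^p\to L^q}\leq C|\eps|^\gamma\qquad\text{for }0<\pm\eps\leq1.
  $$
  \item[(ii)] For every $f\in L^p(\R^d)$ the functions $\cR^\pm f$ solve \eqref{eq:pde} in the distributional sense. If $p>1$, they are strong solutions and lie in $W^{2,p}(\R^d)+W^{2,q}(\R^d)$.
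\end{itemize}
\end{thm}

The last assertion is stated in \cite{Man} without the restriction $p>1$. For $p=1$ it is false even for the Laplacian, as we show in Section~\ref{sec:proof}. Apart from this necessary correction, Theorem~\ref{thm} contains all of Mandel's theorem.

\medskip

The proof is shortened by two identities. Formula \eqref{eq:split} moves the Bloch functions into one operator that does not depend on $\eps$ and is bounded on $L^q$. What remains is a Fourier multiplier. Formula \eqref{eq:average} writes this multiplier as an average of Duhamel integrals in which $\eps$ appears only in the length of the time interval. Boundedness and convergence then follow from the same estimate, and no Fermi surface other than $F_\lambda$ is used.

The other ingredients are known. The splitting into a resonant and a nonresonant part comes from \cite{Rad,Man}, and the final regularity argument follows \cite{Man}. Factoring the symbol and treating one coordinate as time goes back at least to Agmon and H\"ormander \cite{AH}. Cuenin \cite{Cue} and Taira \cite{Tai} combine this device with a dispersive estimate, and their work is the closest to Section~\ref{sec:res}. Proposition~\ref{prop:symbol} is Bernstein's classical argument for the integrability of a Fourier transform; see Nagase \cite{Nag} for related results on pseudodifferential operators. Propositions~\ref{prop:disp} and~\ref{prop:duhamel} are the usual first steps towards Strichartz estimates, cf.\ Chapters~VIII and~IX in \cite{Ste}. We prove all three under the limited smoothness available.

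\medskip

Section~\ref{sec:est} contains the estimates for both parts of the resolvent, and Section~\ref{sec:proof} deduces Theorem~\ref{thm} from them. The dispersive estimate is proved in Section~\ref{sec:disp}. All function spaces are complex, and $\cF$ is the unitary Fourier transform. For a bounded operator $T$ on $L^2$ we write $\|T\|_{p\to q}$ for the best constant in $\|Tf\|_q\leq C\|f\|_p$, $f\in L^2\cap L^p$. The constants $c,C>0$ never depend on $\eps$.

\section{Estimates}\label{sec:est}

We first localize. By (A2) and the implicit and inverse function theorems, each point of $F_\lambda$ has an open neighbourhood $Z\subset\subset U$ of the following kind. In suitable orthonormal coordinates $k=(k',k_d)$ it is the product $Z'\times J$ of a ball and an interval, $\partial_d\Lambda\geq c$ on $Z$, and there is $\phi\in C^N(\ov{Z'};J)$ such that on $Z'$
\begin{equation}\label{eq:graph}
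  \Lambda(k',\phi(k'))=\lambda,\qquad |\det D^2\phi|\geq c,\qquad \nabla\phi\text{ is injective}.
\end{equation}
Here we used that the Gaussian curvature of a graph is a nonzero multiple of $\det D^2\phi$. Cover $F_\lambda$ by finitely many such sets $Z_j$. Choose real functions $\theta_j\in C_0^\infty(Z_j)$ and $\chi\in C_0^\infty(U)$ such that $\theta:=\sum_j\theta_j$ equals $1$ near $F_\lambda$ and $\chi=1$ on every $\supp\theta_j$. Set
$$
  P:=\cB^*\chi\cF,\qquad m_j^\eps:=\frac{\theta_j}{\Lambda-\lambda-i\eps},\qquad m_j^\eps(D):=\cF^*m_j^\eps\cF.
$$
Since $Pm_j^\eps(D)P^*=\cB^*m_j^\eps\cB$, we have $\cR^\eps=\cR_1^\eps+\cR_2^\eps$ with
\begin{equation}\label{eq:split}
  \cR_1^\eps:=\cB^*\frac{1-\theta}{\Lambda-\lambda-i\eps}\,\cB,\qquad
  \cR_2^\eps:=\sum_jP\,m_j^\eps(D)\,P^*.
\end{equation}

\subsection{Estimates for the nonresonant part}

This part is handled by Sobolev's embedding theorem.

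\begin{lem}\label{lem:nonres}
For all $\eps,\eps'\neq0$ we have
$$
  \|\cR_1^\eps\|_{p\to q}\leq C,\qquad \|\cR_1^\eps-\cR_1^{\eps'}\|_{p\to q}\leq C|\eps-\eps'|.
$$
\end{lem}

\begin{proof}
We first check that $|\Lambda-\lambda|\geq c$ wherever $\theta\neq1$. Fix $k_0\in\ov B$ and let $I:=\{s\in\Z^d:k_0+2\pi s\in F_\lambda\}$, a finite set. The ordered eigenvalues are continuous, so there is $\delta>0$ such that for $k$ near $k_0$ exactly $\#I$ indices $s$ satisfy $|\Lambda(k+2\pi s)-\lambda|<\delta$. For $k$ close enough to $k_0$ these are the indices in $I$, because $\Lambda$ is continuous on $U$, and they satisfy $\theta(k+2\pi s)=1$. The claim follows from the compactness of $\ov B$.

Now fix $\mu$ with $L+\mu\geq1$. By the claim, the functions
$$
  n^\eps:=\frac{(1-\theta)(\Lambda+\mu)}{\Lambda-\lambda-i\eps}
$$
satisfy $|n^\eps|\leq C$ and $|n^\eps-n^{\eps'}|\leq C|\eps-\eps'|$. Since $p<2<q$ and $\frac1p-\frac1q<\frac2d$, there are $a,b>0$ with $a+b=1$, $2a>d(\frac12-\frac1q)$ and $2b>d(\frac1p-\frac12)$. The domain of $(L+\mu)^a$ is the interpolation space $[L^2,H^2]_a=H^{2a}$ (Chapter~1 in \cite{LM}), which embeds into $L^q$. Hence $\|(L+\mu)^{-a}\|_{2\to q}<\infty$. In the same way, and by duality, $\|(L+\mu)^{-b}\|_{p\to2}<\infty$. As $\cB$ is unitary, both estimates follow from
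$$
  \cR_1^\eps=(L+\mu)^{-a}\,\cB^*n^\eps\cB\,(L+\mu)^{-b}.
$$
\end{proof}

\subsection{Estimates for the resonant part}\label{sec:res}

The following bound will be applied twice, to the Bloch functions and to a factor of the symbol.

\begin{prop}\label{prop:symbol}
Let $K\subset\R^d$ be compact and let $a:\R^d\times\R^d\to\C$ be measurable, with $\supp a(x,\cdot)\subset K$ and $\|a(x,\cdot)\|_{C^{N-1,\beta}}\leq M$ for almost all $x$. Then the operator
$$
  a(x,D)f(x):=(2\pi)^{-d/2}\int_{\R^d}e^{ix\cdot k}a(x,k)\cF f(k)\,dk
$$
satisfies $\|a(x,D)\|_{r\to r}\leq C_KM$ for $2\leq r\leq\infty$.
\end{prop}

\begin{proof}
Since $N$ is an integer, $N>\frac{d+1}2$ gives $N-1\geq\frac d2$. Thus $\sigma:=N-1+\frac\beta2>\frac d2$. A function $h\in C^{0,\beta}$ supported in $K$ satisfies $\|h(\cdot+z)-h\|_2\leq C\min\{1,|z|^\beta\}\|h\|_{C^{0,\beta}}$, hence $\|h\|_{H^{\beta/2}}\leq C\|h\|_{C^{0,\beta}}$. It follows that $\|a(x,\cdot)\|_{H^\sigma}\leq CM$. Now
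$$
  a(x,D)f(x)=(2\pi)^{-d/2}\int_{\R^d}\big(\cF^*a(x,\cdot)\big)(y)\,f(x-y)\,dy,
$$
so the Cauchy-Schwarz inequality gives
$$
  |a(x,D)f(x)|^2\leq CM^2\int_{\R^d}(1+|y|)^{-2\sigma}|f(x-y)|^2\,dy.
$$
The weight is integrable, and Young's inequality in $L^{r/2}$ completes the proof.
\end{proof}

We have $P=a(x,D)$ for $a(x,k)=e^{-ix\cdot k}\Psi(x,k)\chi(k)$. This symbol is periodic in $x$, so by (A2) it satisfies the hypotheses of Proposition~\ref{prop:symbol}. Taking $r=q$ and $r=p'$ we obtain
\begin{equation}\label{eq:P}
  \|P\|_{q\to q}+\|P^*\|_{p\to p}\leq C.
\end{equation}

It remains to estimate $m_j^\eps(D)$ for a fixed $j$. The norms of a Fourier multiplier are invariant under orthogonal changes of variables, so we may use the coordinates in which $Z_j=Z'\times J$ and \eqref{eq:graph} holds. Choose a real $\eta\in C_0^\infty(Z')$ with $\eta(k')=1$ for $k\in\supp\theta_j$. The curvature enters only through the next estimate, whose proof is given in Section~\ref{sec:disp}.

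\begin{prop}\label{prop:disp}
For all $x'\in\R^{d-1}$ and $t\in\R$ we have
$$
  \Big|\int_{Z'}e^{i(x'\cdot k'+t\phi(k'))}\eta(k')\,dk'\Big|\leq C(1+|t|)^{-\frac{d-1}2}.
$$
\end{prop}

Let $E(t)$ be the Fourier multiplier on $\R^{d-1}$ with symbol $\eta e^{it\phi}$. For $T\in\R$ we define the Duhamel integral
$$
  (S_Tf)(\cdot,x_d):=i\int_0^TE(t)f(\cdot,x_d-t)\,dt.
$$
This is the Fourier multiplier on $\R^d$ with symbol
\begin{equation}\label{eq:symbolS}
  i\eta(k')\int_0^Te^{-it\tau(k)}\,dt,\qquad\text{where }\tau(k):=k_d-\phi(k').
\end{equation}

\begin{prop}\label{prop:duhamel}
If $0\leq T\leq T'$ or $T'\leq T\leq0$, then
$$
  \|S_{T'}-S_T\|_{p\to q}\leq C(1+|T|)^{-\gamma}.
$$
In particular, $\|S_T\|_{p\to q}\leq C$ for all $T\in\R$.
\end{prop}

\begin{proof}
The symbol of $E(t)$ is bounded in $L^2\cap L^\infty$, uniformly in $t$. So the norms $\|E(t)\|_{2\to2}$, $\|E(t)\|_{1\to2}$ and $\|E(t)\|_{2\to\infty}$ are uniformly bounded. Proposition~\ref{prop:disp} gives $\|E(t)\|_{1\to\infty}\leq C(1+|t|)^{-(d-1)/2}$. The point $(\frac1p,\frac1q)$ is a convex combination of $(\frac12,\frac12)$, $(1,\frac12)$, $(\frac12,0)$ and $(1,0)$ in which $(1,0)$ has weight $\min\{\frac2p-1,1-\frac2q\}$. By the Riesz-Thorin theorem,
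$$
  \|E(t)\|_{p\to q}\leq C(1+|t|)^{-\kappa},\qquad \kappa:=(d-1)\min\Big\{\frac1p-\frac12,\frac12-\frac1q\Big\}.
$$
For $0\leq T\leq T'$ it follows that
$$
  \|(S_{T'}f-S_Tf)(\cdot,x_d)\|_{L^q(\R^{d-1})}\leq C\int_T^\infty(1+t)^{-\kappa}\|f(\cdot,x_d-t)\|_{L^p(\R^{d-1})}\,dt.
$$
Put $\frac1r:=1-\frac1p+\frac1q$ and note that $\kappa-\frac1r=\gamma>0$. Young's inequality in $x_d$ yields
$$
  \|S_{T'}-S_T\|_{p\to q}\leq C\|(1+t)^{-\kappa}\|_{L^r(T,\infty)}\leq C(1+T)^{-\gamma}.
$$
Negative times are treated in the same way. The last assertion holds because $S_0=0$.
\end{proof}

We now express the resolvent through the operators $S_T$.

\begin{lem}\label{lem:res}
If $\eps,\eps'$ have the same sign and $0<|\eps'|\leq|\eps|$, then
$$
  \|\cR_2^\eps\|_{p\to q}\leq C,\qquad \|\cR_2^\eps-\cR_2^{\eps'}\|_{p\to q}\leq C|\eps|^\gamma.
$$
\end{lem}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:P} it suffices to prove these bounds for $m_j^\eps(D)$. On $Z_j$ we have $\Lambda-\lambda=\tau/g$, where
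$$
  \frac1{g(k)}:=\int_0^1\partial_d\Lambda\big(k',\phi(k')+t\tau(k)\big)\,dt.
$$
Thus $g\in C^{N-1,\beta}(\ov{Z_j})$ and $c\leq g\leq C$. For $v\geq0$ set $b_v:=\theta_jg^2e^{-vg}$. Differentiation in $k$ produces only powers of $v$, so $\|b_v\|_{C^{N-1,\beta}}\leq Ce^{-cv}$ with a smaller $c$. Proposition~\ref{prop:symbol} gives
\begin{equation}\label{eq:bv}
  \|b_v(D)\|_{q\to q}\leq Ce^{-cv}.
\end{equation}
For either sign of $\eps$, an integration by parts in $v$ shows that
$$
  \int_0^\infty g^2e^{-vg}\Big(i\int_0^{v/\eps}e^{-it\tau}\,dt\Big)dv
  =\frac{ig}{\eps}\int_0^\infty e^{-v(g+i\tau/\eps)}\,dv
  =\frac1{\tau/g-i\eps}.
$$
We multiply by $\theta_j=\theta_j\eta$ and use \eqref{eq:symbolS}. The result is
\begin{equation}\label{eq:average}
  m_j^\eps(D)=\int_0^\infty b_v(D)\,S_{v/\eps}\,dv.
\end{equation}
Since $\|S_T\|_{2\to2}\leq C|T|$, this integral converges absolutely in the operator norm of $L^2$. Minkowski's inequality, \eqref{eq:bv} and Proposition~\ref{prop:duhamel} now give $\|m_j^\eps(D)\|_{p\to q}\leq C$ and, because $\gamma<1$,
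$$
  \|m_j^\eps(D)-m_j^{\eps'}(D)\|_{p\to q}\leq C\int_0^\infty e^{-cv}\Big(\frac{|\eps|}v\Big)^\gamma dv\leq C|\eps|^\gamma.
$$
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\noindent\textit{Proof of (i).}
Since $L^2\cap L^p$ is dense in $L^p$, Lemmas~\ref{lem:nonres} and~\ref{lem:res} show that the $\cR^\eps$ extend to equibounded operators from $L^p$ to $L^q$. They also show that $\|\cR^\eps-\cR^{\eps'}\|_{p\to q}\leq C|\eps|^\gamma$ if $\eps,\eps'$ have the same sign and $0<|\eps'|\leq|\eps|\leq1$. So the limits $\cR^\pm$ exist in operator norm, and letting $\eps'\to0^\pm$ gives the rate. \qed

\medskip

\noindent\textit{Proof of (ii).}
For $f\in L^2\cap L^p$ and $\varphi\in C_0^\infty(\R^d)$ we have
$$
  \int_{\R^d}(\cR^\eps f)\,(L-\lambda-i\eps)\varphi=\int_{\R^d}f\varphi.
$$
The function $L\varphi$ is bounded and compactly supported. By (i) and density, $u:=\cR^\pm f$ therefore satisfies $\int u\,(L-\lambda)\varphi=\int f\varphi$ for every $f\in L^p$.

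Now let $p>1$, and suppose first that $q<\infty$. Put $L_0:=-\diver(A\nabla\,\cdot\,)$ and $G:=(L_0+1)^{-1}$. We use the standard elliptic estimate
$$
  \|Gh\|_{W^{2,r}(\R^d)}\leq C\|h\|_r\qquad(h\in L^2\cap L^r,\ 1<r<\infty).
$$
It follows from the $L^r$-contractivity of $G$ (Sections~1.3 and~1.4 in \cite{Dav}) and the interior $W^{2,r}$-theory (Chapter~9 in \cite{GT}), summed over unit cubes. For $f\in L^2\cap L^p$ we have $\cR^\eps f=Gf+G\big((1+\lambda+i\eps-V)\cR^\eps f\big)$. By (i) and density, for every $f\in L^p$,
$$
  u=Gf+G\big((1+\lambda-V)u\big)\in W^{2,p}(\R^d)+W^{2,q}(\R^d).
$$
Applying $L_0+1$ shows that \eqref{eq:pde} holds almost everywhere.

If $q=\infty$, then $(p,r)$ satisfies \eqref{eq:pq} for some large finite $r$. The limits $\cR^\pm f$ for the two pairs agree, so $u$ is a strong solution in $W^{2,p}+W^{2,r}$. By the theorem of DeVore and Scherer \cite{DS}, $W^{2,r}$ is the real interpolation space $(W^{2,p},W^{2,\infty})_{1-p/r,\,r}$. In particular it is contained in $W^{2,p}+W^{2,\infty}$. \qed

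\medskip

The restriction $p>1$ cannot be removed. Take $d=2$, $L=-\Delta$ and $\lambda=1$, so that $p=1$ and $4<q<\infty$ are admissible. Let $u_0$ be compactly supported, smooth away from the origin, and equal to $\log\log\frac1{|x|}$ near the origin. There we have
$$
  \Delta u_0=-\frac1{|x|^2\log^2|x|},\qquad |D^2u_0|\geq\frac1{|x|^2\,|\log|x||}.
$$
Hence $f:=-\Delta u_0-u_0\in L^1(\R^2)$, but $u_0\notin W^{2,1}_{loc}$. Any distributional solution of \eqref{eq:pde} differs from $u_0$ by a smooth function, so none lies in $W^{2,1}+W^{2,q}$.

\section{Proof of Proposition~\ref{prop:disp}}\label{sec:disp}

The estimate is trivial for $|t|\leq1$, so by complex conjugation we may assume $t\geq1$. All constants below are independent of $x'$ and $t$. Put $\ell:=N-1>\frac{d-1}2$ and, on $Z'$,
$$
  \Phi:=x'\cdot k'+t\phi,\qquad w:=\frac{x'}t+\nabla\phi,\qquad
  \rho:=\min\big\{1,(t^{-1}+|w|^2)^{1/2}\big\}.
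$$
Since $\nabla\Phi=tw$, we have
$$
  e^{i\Phi}=t^{-1}(a_0+a_1\cdot\nabla)e^{i\Phi},\qquad
  a_0:=\frac1{t^{-1}+|w|^2},\quad a_1:=\frac{-iw}{t^{-1}+|w|^2}.
$$
As functions of $(t^{-1/2},w)\in\R^d\setminus\{0\}$, the coefficients $a_0$ and $a_1$ are smooth and homogeneous of degrees $-2$ and $-1$. The derivatives of $w$ of orders $1,\ldots,\ell$ are bounded and do not depend on $x'$ or $t$. So the chain rule gives
$$
  |\partial^\alpha a_0|\leq C\rho^{-2-|\alpha|},\qquad |\partial^\alpha a_1|\leq C\rho^{-1-|\alpha|}\qquad(|\alpha|\leq\ell).
$$
Let $Xh:=a_0h-\diver(a_1h)$. By the Leibniz rule and induction on $n$,
$$
  |\partial^\alpha X^n\eta|\leq C\rho^{-2n-|\alpha|}\qquad(n+|\alpha|\leq\ell).
$$
Integrating by parts $\ell$ times, we obtain
$$
  \Big|\int_{Z'}e^{i\Phi}\eta\Big|=t^{-\ell}\Big|\int_{Z'}e^{i\Phi}X^\ell\eta\Big|
  \leq C\int_{Z'}(t\rho^2)^{-\ell}
  \leq Ct^{-\ell}+C\int_{Z'}(1+t|w|^2)^{-\ell}\,dk'.
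$$
By \eqref{eq:graph}, the map $k'\mapsto w$ is injective and the modulus of its Jacobian is bounded from below. Because $2\ell>d-1$, the last integral is therefore at most
$$
  C\int_{\R^{d-1}}(1+t|w|^2)^{-\ell}\,dw=Ct^{-\frac{d-1}2}.
$$
Since also $t^{-\ell}\leq t^{-(d-1)/2}$, the proposition is proved. \qed

\end{document}
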